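\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rk}{rk}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Bun}{\mathfrak{Bun}}
\newcommand{\Coh}{\mathfrak{Coh}}
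\newcommand{\A}{\mathbb{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fG}{\mathfrak{G}}
\newcommand{\fH}{\mathfrak{H}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fT}{\mathfrak{T}}
\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\ue}{\underline{e}}
\newcommand{\uell}{\underline{\ell}}
\newcommand{\lra}{\longrightarrow}

\title[Birational classification of moduli of chains]{On the birational
classification of moduli spaces of holomorphic chains over compact
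Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the birational type of every irreducible component of
every moduli space of stable holomorphic chains over a compact Riemann
surface $X$ of genus $g\ge2$. There is no restriction on the length,
the ranks, the degrees or the stability parameter. Up to a factor
$\PP^N$, a component is birational to the quotient by $\PGL_h$ of a
product of symmetric powers of $X\times\PP^{h-1}$. The integers in this
normal form are a complete set of birational invariants of the moduli
stack. If the ranks and degrees have no common factor, the component is
birational to a product of a projective space, Jacobians and symmetric
powers of $X$. Without that assumption it need not be stably birational
to any product of symmetric powers and moduli spaces of vector bundles.
\end{abstract}

\maketitle
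\tableofcontents

\section{Introduction}

Fix a compact Riemann surface $X$ whose genus $g$ is at least two. The
objects of this paper are the holomorphic chains
\[
C\colon E_n\xrightarrow{\phi_n}E_{n-1}\lra\cdots\xrightarrow{\phi_1}E_0
\]
of vector bundles on $X$. The ranks $r_i$ and degrees $d_i$ of the
bundles make up the type $t$ of $C$. Each $\alpha\in\R^{n+1}$ gives a
notion of stability \cite{AG} and a moduli space $\cM^s_\alpha(t)$ of
$\alpha$-stable chains \cite{Sch}.

Most of what is known about these spaces concerns the region
$R_{2g-2}$ where $\alpha_i-\alpha_{i-1}\ge2g-2$ for all $i$.
\'Alvarez-C\'onsul, Garc\'{\i}a-Prada and Schmitt
\cite[Theorem~4.20]{AGS} proved that the birational type of
$\cM^s_\alpha(t)$ does not change across the walls in a certain
subregion of $R_{2g-2}$. Heinloth \cite{He} and Bradlow,
Garc\'{\i}a-Prada, Gothen and Heinloth \cite{BGGH} went on to prove
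irreducibility, and to decide non-emptiness, in the interior of
$R_{2g-2}$ and at $\alpha_i=i(2g-2)$. These theorems say that the
birational type is constant, but they do not identify it. Birational
models are known for triples \cite{BGG} and for the ranks $(m,1,1)$ and
$(1,m,1)$ \cite[\S6]{AGS}. They are fibrations over products of
symmetric powers and moduli spaces of bundles, in general not Zariski
locally trivial. For $n=0$, King and Schofield \cite{KS} showed that
the moduli space $\cU(r,d)$ of vector bundles is birational to
$\PP^N\times\cU(h,0)$, where $h=\gcd(r,d)$. Hoffmann \cite{Ho} extended
this to the moduli stacks and to Grassmannian bundles over them. There
are related rationality results for pairs and framed bundles
\cite{BLM,BGM}.

Here we find the birational type for all $t$ and all $\alpha$. We show
in Theorem~\ref{thm:main} that every irreducible component $Z$ of
$\cM^s_\alpha(t)$ is birational to
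\begin{equation}\label{eq:model}
\PP^N\times\Bigl(\prod_{j=1}^s\Sym^{he_j}(X\times\PP^{h-1})\Bigr)
\Big/\PGL_h,\qquad g=e_1\ge\dots\ge e_s\ge1,
\end{equation}
where $h$ divides all the $r_i$ and $d_i$. The integers $h$ and $e_j$
are read off from a general chain in $Z$. The equivalence holds for the
moduli stacks too, with $\GL_h$ in place of $\PGL_h$. At that level the
classification is complete: two components of moduli stacks of stable
chains are birational if and only if they have the same $N$, $h$ and
$e_1,\dots,e_s$ (Theorem~\ref{thm:unique}). Every choice of $h$ and
$e_1,\dots,e_s$ occurs.

For $\alpha\in R_{2g-2}$ we express the invariants in terms of $t$
alone (Theorem~\ref{thm:explicit}), which contains the birationality
theorem of \cite{AGS}. In this region $h$ is the greatest common
divisor of all the ranks and degrees. If it is one, a non-empty
$\cM^s_\alpha(t)$ is birational to
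\[
\PP^{N'}\times J^{k}\times\prod_{(i,j)}X^{(d_i-d_j)} .
\]
Here $J$ is the Jacobian, the product runs over the pairs $i<j$ such
that $r_i=r_j<r_l$ whenever $i<l<j$ (for $j=i+1$, just $r_i=r_j$), and
$k$ is $n+1$ minus the number of these pairs. The general non-empty
moduli space with fixed determinants is then rational. The main source
of interest in chains is the theory of Higgs bundles, and we obtain in
particular the birational type of every component of the $\C^*$-fixed
locus and of the nilpotent cone, for coprime rank and degree.

The theorem of King and Schofield suggests that, for $h>1$, one should
be able to replace \eqref{eq:model} by a product of moduli spaces of
bundles, symmetric powers and a projective space. We prove that this is
false on every $X$ (Theorem~\ref{thm:noproduct}). We finish by
extending the classification to bundles over any Dynkin quiver.

Several ingredients come from earlier work. The stratification in
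\S\ref{sub:strata} is a version of the one by Jordan type used by
Schiffmann \cite{Sf}, Mozgovoy and Schiffmann \cite{MS} and Bozec
\cite{Bo}; see also \cite{GHS}. Describing a general bundle by points
of $X\times\PP^{h-1}$ goes back to Weil and Tyurin \cite{Ty}. The use
of weights is taken from \cite{KS,Ho}, and the Euclidean induction in
Proposition~\ref{prop:merge} is modelled on \cite{KS,Sc}. The
unramified Brauer class in Section~\ref{sec:noncoprime} adapts an idea
of Florence and Reichstein \cite{FR}.

\section{Definitions and known results}

\subsection{Chains}

We regard $X$ as a smooth projective complex curve, with canonical
bundle $\omega$ and a base point $x_0$. We write $X^{(\ell)}$ for its
symmetric powers and $u(D)=\OO(D-\deg(D)x_0)\in J$ for the
Abel--Jacobi map. The projective space $\PP(V)$ consists of the lines
in $V$.

A chain $C$ is \emph{$\alpha$-stable} if every non-zero proper subchain
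has smaller $\alpha$-slope, where
$\mu_\alpha(C)=\sum(d_i+\alpha_ir_i)/\sum r_i$. The non-zero terms of a
stable chain are consecutive, so we assume that all the ranks in $t$
are positive. We put $\gcd(t)=\gcd(r_0,\dots,r_n,d_0,\dots,d_n)$ and
$E_{-1}=E_{n+1}=0$. For $p\le q$ the composite $E_q\to E_p$ is denoted
by $\phi_{p,q}$.

Let $\fC(t)$ be the stack of all chains of type $t$. Its open substack
of $\alpha$-stable chains is a $\Gm$-gerbe over $\cM^s_\alpha(t)$.
Irreducible components $Z\subset\cM^s_\alpha(t)$ carry the reduced
structure, and $\fZ$ denotes the gerbe over $Z$. Two chains define the
complex
\[
F^\bullet(C'',C')\colon\ \bigoplus_i\mathcal{H}om(E''_i,E'_i)
\xrightarrow{\ \partial\ }\bigoplus_i\mathcal{H}om(E''_i,E'_{i-1}),
\]
with $\partial(\psi)_i=\psi_{i-1}\phi''_i-\phi'_i\psi_i$. Let
$\chi(C'',C')$ be its Euler characteristic. The complex
$F^\bullet(C,C)$ governs the deformations of $C$ \cite[\S3]{AGS}. So
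each component of $\fC(t)$ has dimension at least $-\chi(C,C)$, and
$\fC(t)$ is smooth at $C$ if $\HH^2(F^\bullet(C,C))=0$.

\subsection{Generic gerbes}\label{sub:gerbes}

Our stacks are algebraic, with affine diagonal, and locally of finite
type over $\C$ or over a finitely generated extension of $\C$. An
integral stack $\fS$ has a dense open substack which is a gerbe over a
variety. The generic fibre $\fS_\eta$ is a gerbe over a field, the
\emph{function field} of $\fS$. Two integral stacks are birational if
and only if their generic gerbes are isomorphic over $\C$.

A non-zero vector bundle on a gerbe over a field is \emph{irreducible}
if it has no non-zero proper subbundle. If the gerbe is banded by
$\Gm^c$, each bundle is the sum of its weight spaces, and the bundles
of a given weight are the modules over a central simple algebra
(cf.~\cite{KS,Ho}). We shall use the following consequences freely.
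\begin{itemize}
\item Exact sequences of bundles split.
\item There is exactly one irreducible bundle of each weight. So
bundles of the same weight and rank are isomorphic, and those of weight
zero are trivial.
\item A bundle $V$ with a single weight is irreducible if and only if
$\End(V)$ is a division algebra.
\end{itemize}

A \emph{generic $\Gm$-gerbe} is an integral stack $\fG$ such that
$\fG_\eta$ is banded by $\Gm$. For two of these we write $\fG\sim\fH$
if there is a birational equivalence inducing the identity on $\Gm$. We
write $\fG\succeq\fH$ if $\fG\sim\A^N\times\fH$ for some $N\ge0$. For
example, this holds if $\fG$ is the total space of a bundle of weight
zero on $\fH$.

\subsection{Vector bundles}\label{sub:bundles}

The following facts can be found in \cite[\S1]{Ho}. The stack
$\Coh_{r,d}$ of coherent sheaves of rank $r$ and degree $d$ is, when
non-empty, smooth and irreducible of dimension $(g-1)r^2$. Its general
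point is therefore a stable bundle if $r>0$, and a line bundle on a
reduced divisor if $r=0$. For flat families of sheaves $I$ and $G$, the
stack of extensions of $G$ by $I$ is a vector bundle stack over the
base. It is smooth, with irreducible fibres
$[\Ext^1(G,I)/\Hom(G,I)]$ of dimension $-\chi(G,I)$.

Let $\Bun_{r,d}\subset\Coh_{r,d}$ be the stack of vector bundles and
put $\fB_h=\Bun_{h,0}$. Twisting by $\OO(x_0)$ identifies $\fB_h$ with
$\Bun_{h,he}$ for every $e$. The fibre at $x_0$ defines a bundle $W_h$
of rank $h$ and weight one on $\fB_h$.

\begin{theorem}[{\cite{KS}, \cite[Theorem~5.1]{Ho}}]\label{thm:KS}
If $r\ge1$ and $h=\gcd(r,d)$, then $\Bun_{r,d}\succeq\fB_h$.
\end{theorem}

In the language of \cite{KS}, there is a birationally linear map
$\cU(r,d)\dashrightarrow\cU(h,0)$ which preserves the Brauer class.

Finally, let $E$ be a vector bundle on $X$. The inclusions of vector
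bundles $E\subset E'$ of colength $\ell$ are parametrized by the Quot
scheme of length $\ell$ quotients of $E^\vee$, which is smooth and
irreducible. If $E'/E$ is supported at $\ell$ distinct points $x$, the
inclusion is equivalent to the choice of the lines $\ker(E_x\to E'_x)$.
So this Quot scheme and $\Sym^\ell\PP(E)$ have a common dense open
subset, compatibly with families.

\section{The birational models}

\subsection{Symmetric powers of projective bundles}

Let $\fG$ be a generic $\Gm$-gerbe and $V$ a non-zero bundle of weight
$\pm1$ on $\fG_\eta$. For a finite sequence $\uell$ of positive
integers, let $\fG\langle\uell;V\rangle$ be the fibre product over
$\fG_\eta$ of the relative symmetric powers
$\Sym^{\ell_j}(X\times\PP(V))$. It is again a generic $\Gm$-gerbe.

\begin{definition}
Put $\fB_h(\uell)=\fB_h\langle\uell;W_h\rangle$. We call this stack a
\emph{block} if $h$ divides every entry of $\uell$. The empty sequence
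is allowed.
\end{definition}

\begin{lemma}\label{lem:transfer}
{\rm i)} Let $\cE$ be a bundle on $(X\times\fG)_\eta$ with the same
weight as $V$, whose rank is a positive multiple of $\rk V$. Then
$\Sym^\ell_{\fG}\PP(\cE)\succeq\fG\langle\ell;V\rangle$, with $\sim$ if
the ranks are equal.

{\rm ii)} Suppose that $\fG\succeq\fB_h(\uell)$, and that $V$ has
weight one and rank divisible by $h$. Then
$\fG\langle\uell';V\rangle\succeq\fB_h(\uell,\uell')$.
\end{lemma}

\begin{proof}
Over a dense open substack of $X\times\fG$ we have
$\cE\cong V\oplus V^{\oplus m}$. So $\PP(\cE)$ is birational to the
total space of $\OO(1)\otimes V^{\oplus m}$ over $X\times\PP(V)$. This
bundle has weight zero, and it induces a bundle of weight zero over the
locus of distinct points in the symmetric power. This proves i).
Part ii) follows by applying i) once for each entry of $\uell'$.
\end{proof}

For positive integers $h$ and $\ue=(e_1,\dots,e_s)$ with $e_1=g$, put
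\[
Y(h;\ue)=\prod_{j=1}^s\Sym^{he_j}(X\times\PP^{h-1}),\qquad
\fN(h;\ue)=[Y(h;\ue)/\GL_h].
\]
We call $\ue$ \emph{normalized} if $g=e_1\ge e_2\ge\dots\ge e_s$.

\begin{proposition}\label{prop:tyurin}
{\rm i)} We have $\fN(h;\ue)\sim\fB_h(he_2,\dots,he_s)$. In particular,
$\PGL_h$ acts generically freely on $Y(h;\ue)$.

{\rm ii)} Let $V$ have rank $h$ and weight one on $\fG_\eta$, and let
$\fT$ be the total space of $\Hom(V,W_h)$ over $\fG_\eta\times\fB_h$.
Then, for all $e\ge g$,
\[
\fG\langle he;V\rangle\succeq\fG\langle hg;V\rangle\sim\fT.
\]
\end{proposition}

\begin{proof}
Let $e\ge g$ and let $V$ first be a vector space of dimension $h$.
Consider the pairs formed by $E\in\Bun_{h,he}$ and a homomorphism
$V\otimes\OO\to E$. Those with injective homomorphism form a smooth
irreducible variety birational to $\Sym^{he}(X\times\PP(V))$. Those
with $H^1(E)=0$ form the vector bundle $\Hom(V,H^0(E))$ over an open
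substack of $\Bun_{h,he}$. The two open conditions hold simultaneously
for $E=V\otimes\OO(D)$, where $D$ is effective and non-special of
degree $e$. Hence
\[
\Sym^{he}(X\times\PP(V))\quad\text{is birational to the total space
of}\quad\Hom(V,H^0(E)),
\]
functorially in $V$. The bundle $H^0(E)$ has weight one and rank
$h(e-g+1)$, so it is generically $W_h^{\oplus(e-g+1)}$.

For $e=g$ a general map $V\to H^0(E)$ is an isomorphism. Dividing by
$\GL(V)$ gives $\fN(h;g)\sim\fB_h$, with the standard representation
corresponding to $W_h$. This proves i). In ii) we get the total space
of $\Hom(V,W_h)^{\oplus(e-g+1)}$. The generic automorphism group of
$\fT$ is the diagonal $\Gm$, so the remaining summands have weight zero
on $\fT$.
\end{proof}

\subsection{Twisted forms}\label{sub:twists}

Let $Y=Y(h;\ue)$, let $K$ be the function field of $Y/\PGL_h$, and let
$\Psi=\End(W_h)$, a central simple $K$-algebra of degree $h$. Let $A$
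be any central simple algebra of degree $h$ over a field $k\supset\C$,
with Severi--Brauer variety $\SB(A)$. The twist of $Y$ by $A$ is the
projective $k$-variety
\[
{}^AY=\prod_j\Sym^{he_j}(X\times\SB(A)).
\]
The generic fibre of $Y\dashrightarrow Y/\PGL_h$ is the torsor of
trivializations of $\Psi$. Hence that of
${}^AY\dashrightarrow(Y/\PGL_h)_k$ is the variety of isomorphisms
between $\Psi$ and $A$. We record three facts.
\begin{enumerate}
\item[(T1)] The field $k({}^AY)$ contains $K$, and $\Psi$ and $A$
become isomorphic over it. Conversely, if they become isomorphic over a
common extension $\Omega$ of $k$ and $K$, then the resulting
$\Omega$-point of $Y/\PGL_h$ lifts to ${}^AY$.
\item[(T2)] The variety ${}^AY$ has a smooth $k$-point. Indeed, a
maximal \'etale subalgebra of $A$ gives a reduced subscheme
$T\subset\SB(A)$ of length $h$. Take the cycles $D_j\times T$, with
$D_j$ a reduced divisor of degree $e_j$.
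\item[(T3)] A central simple $k$-algebra keeps its index over the
function field of a variety with a smooth $k$-point, because that field
embeds into an iterated Laurent series field over $k$.
\end{enumerate}
We write $(y,z)_h$ for the symbol algebra of degree $h$, and refer to
\cite{GS} for the standard properties of Brauer groups.

\begin{proposition}\label{prop:index}
Let $S$ be an irreducible variety and let $\fN_1,\dots,\fN_c$ be
blocks. Let $W^a$ be the bundle $W_{h_a}$ of the block $\fN_a$. On
$(S\times\fN_1\times\dots\times\fN_c)_\eta$, the bundles $W^a$ and the
bundles $\Hom(W^b,W^a)$ with $a\ne b$ are irreducible.
\end{proposition}

\begin{proof}
Write $\fN_a\sim[Y_a/\GL_{h_a}]$. Adjoin independent variables
$y_a,z_a$ to $\C(S)$, and put $A_a=(y_a,z_a)_{h_a}$. Then $A_a$ and
$A_a\otimes A_b^{\rm op}$ are division algebras. By (T2) and (T3) they
remain so over the function field of $\prod_a{}^{A_a}Y_a$. By (T1),
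over that field they are scalar extensions of the endomorphism algebras
of the bundles in question.
\end{proof}

\subsection{Two operations on blocks}

The first operation adds a symmetric power whose degree need not be
divisible by $h$.

\begin{proposition}\label{prop:hecke}
If $h'=\gcd(h,\ell)$, then
$\fB_h(\uell,\ell)\succeq\fB_{h'}(\uell,\ell)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transfer}, ii), we may assume that $\uell$ is empty.
Let $\fH_h$ be the stack of inclusions $E\subset E'$ of bundles of rank
$h$ and degrees $0$ and $\ell$. Its two projections give
\[
\fB_h(\ell)\sim\fH_h\sim\Sym^\ell_{\Bun_{h,\ell}}\PP(\cE'^\vee),
\]
where $\cE'$ is the universal bundle. The same holds for $h'$. By
Theorem~\ref{thm:KS} we have
$\Bun_{h,\ell}\succeq\fB_{h'}\cong\Bun_{h',\ell}$. Applying
Lemma~\ref{lem:transfer}, i), in weight $-1$ to the right-hand sides,
we obtain $\fH_h\succeq\fH_{h'}$.
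\end{proof}

The second operation merges two blocks into one.

\begin{proposition}\label{prop:merge}
Let $h=\gcd(a,b)$, and let $\fT$ be the total space of $\Hom(W_b,W_a)$
over $\fB_a(\uell)\times\fB_b(\uell')$, a generic $\Gm$-gerbe for the
diagonal $\Gm$. Then $\fT\succeq\fB_h(hg,\uell,\uell')$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:transfer}, ii), we may assume that $\uell$ and
$\uell'$ are empty. Write $\fT=\fT(a,b)$.
Proposition~\ref{prop:tyurin}, ii), gives $\fT(h,h)\sim\fB_h(hg)$. We
prove $\fT(a,b)\succeq\fT(h,h)$ by induction on $a+b$. Dualizing both
bundles gives an isomorphism $\fT(a,b)\cong\fT(b,a)$ which inverts
$\Gm$. Using it for both $(a,b)$ and $(h,h)$, we see that the assertion
is symmetric in $a$ and $b$. So let $a>b$.

Identify $\fB_a$ with $\Bun_{a,ag}$ and, generically, $W_a$ with
$H^0(E)$. Then $\fT(a,b)$ is birational to the stack over $\fB_b$ of
maps $W_b\otimes\OO\to E$ with $H^1(E)=0$. As in the proof of
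Proposition~\ref{prop:tyurin}, some of these maps are injective. They
form a non-empty open substack of the smooth irreducible stack of
extensions
\[
0\lra W_b\otimes\OO\lra E\lra Q\lra0,\qquad Q\in\Coh_{a-b,ag}.
\]
A general $Q$ is a stable bundle of positive degree, so
$\Hom(Q,\OO)=0$. Thus $\fT(a,b)$ is birational to the total space of
$\Ext^1(Q,\OO)\otimes W_b$ over $(\fB_b\times\Bun_{a-b,ag})_\eta$. This
bundle has weight $(1,-1)$ and rank $b\bigl(ag+(a-b)(g-1)\bigr)$.

Put $a'=\gcd(a-b,ag)$, so that $\Bun_{a-b,ag}\succeq\fB_{a'}$. The rank
above is a positive multiple of $a'b$, so the bundle is a sum of copies
of $\Hom(W_{a'},W_b)$. On the total space of the first copy the others
have weight zero. Hence $\fT(a,b)\succeq\fT(b,a')$. Since
$\gcd(b,a')=h$ and $b+a'<a+b$, the induction is complete.
\end{proof}

\section{Extensions and the birational type of the moduli spaces}

We shall build a chain from coherent sheaves by successive extensions.
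The intermediate chains are usually not stable, and their automorphism
groups need not be reductive. We first set up a notion which allows for
this.

\subsection{Presentations}

Call a morphism between gerbes over the same field \emph{unipotent} if,
on geometric automorphism groups, it is surjective with unipotent
kernel. Such morphisms are closed under composition. They are also
preserved by base change to an integral stack followed by passage to
generic gerbes. A bundle on which the kernel acts trivially descends.

Let $\lambda$ be a finite list of pairs $(m,\ell)\neq(0,0)$, each the
rank and degree of a coherent sheaf. We say that a block $\fB_h(\uell)$
is \emph{of class $\lambda$} if the following conditions hold.
\begin{itemize}
\item The number $k$ of members of $\lambda$ with $m>0$ is positive.
\item $h$ is the greatest common divisor of all the numbers in
$\lambda$.
\item $\uell$ consists of the degrees of the members with $m=0$,
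together with $k-1$ multiples of $hg$.
\end{itemize}
Proposition~\ref{prop:merge} turns blocks of classes $\lambda$ and
$\lambda'$ into one of class $\lambda\sqcup\lambda'$.
Proposition~\ref{prop:hecke} adds the member $(0,\ell)$ to the class of
a block.

\begin{definition}
A \emph{presentation} of an integral stack $\fS$ is a unipotent
morphism $\fS_\eta\to\fP_\eta$, where
$\fP=\A^N\times\fN_1\times\dots\times\fN_c$ and the $\fN_a$ are blocks.
It is \emph{of class $\lambda$} if $\lambda$ is the disjoint union of
classes of these blocks.
\end{definition}

Given a presentation, the geometric automorphism group of $\fS_\eta$ is
$U\rtimes\Gm^c$ with $U$ unipotent. We call the coordinates
$\varepsilon_1,\dots,\varepsilon_c$ of $\Gm^c$ the \emph{basic
characters}. The \emph{weights} of a bundle on $\fS_\eta$, or of a
sheaf on $X\times\fS_\eta$, are the characters by which $\Gm^c$ acts on
it. The $U$-invariants of a non-zero bundle form a non-zero subbundle.
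So every irreducible bundle on $\fS_\eta$ comes from $\fP_\eta$. A
presentation of a stack over $\fS_\eta$ is \emph{compatible} if the
basic characters of $\fS$ restrict to basic characters.

\begin{lemma}\label{lem:torsor}
Let $\fS$ have a presentation of class $\lambda$. Let $V$ be a bundle
on $\fS_\eta$ all of whose weights have the form
$\varepsilon_a-\varepsilon_b$, where $a=b$ is allowed. Then every
$V$-torsor $\fA\to\fS_\eta$ has a compatible presentation of class
$\lambda$.
\end{lemma}

\begin{proof}
If $V'\subset V$ is a subbundle, then $\fA/V'$ is a torsor under
$V/V'$, and $\fA$ is a $V'$-torsor over it. Compatibility preserves the
hypothesis on the weights. By induction on the rank we may therefore
assume that $V$ is irreducible. Then $U$ acts trivially on $V$, and so
it acts on the geometric fibre of $\fA$ by translations. As the
characteristic is zero, these translations form a linear subspace. It
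is the fibre of a subbundle of $V$, so it is zero or everything.

In the second case $U$ acts transitively on the fibre. Then $\fA$ is a
gerbe over the function field of $\fS$, and the stabilizer of a point
of the fibre surjects onto $\Gm^c$. So $\fA\to\fP_\eta$ is a
presentation.

In the first case $\fA$ descends to a torsor on $\fP_\eta$, which is
trivial by \S\ref{sub:gerbes}. So $\fA_\eta$ has a unipotent morphism
to the generic gerbe of the total space of $V$ over $\fP_\eta$. By
Proposition~\ref{prop:index}, either $V=\OO$ or $V=\Hom(W^b,W^a)$ with
$a\ne b$. If $V=\OO$, we increase $N$ by one. Otherwise we merge
$\fN_a$ and $\fN_b$ by Proposition~\ref{prop:merge}, and both
$\varepsilon_a$ and $\varepsilon_b$ restrict to the basic character of
the new block.
\end{proof}

\begin{proposition}\label{prop:extension}
Let $\fS$ have a presentation of class $\lambda$, and let $\cI$ be a
vector bundle on $X\times\fS$ whose weights are basic characters. Let
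$(m,\ell)\ne(0,0)$, and let $\fS^+$ be the stack over $\fS$ of
extensions
\[
0\lra\cI_s\lra E\lra G\lra0,\qquad s\in\fS,\quad G\in\Coh_{m,\ell},
\]
with $E$ locally free. If $\fS^+$ is non-empty, it has a compatible
presentation of class $\lambda\sqcup\{(m,\ell)\}$, for which the
weights of $G$ are basic characters.
\end{proposition}

\begin{proof}
The stack of all extensions is integral and contains $\fS^+$ as an open
substack, so the two have the same generic gerbe.

\emph{The case $m>0$.} By Theorem~\ref{thm:KS}, the stack
$\fS\times\Coh_{m,\ell}$ has a presentation of the required class, with
one new block $\fB_{\gcd(m,\ell)}$. The weight of $G$ is the new basic
character $\varepsilon_{c+1}$. Over the generic gerbe of this product,
the stack of extensions is a gerbe with group $\Hom(G,\cI)$ over the
total space of $\Ext^1(G,\cI)$. This group is unipotent, and the
weights of $\Ext^1(G,\cI)$ have the form
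$\varepsilon_a-\varepsilon_{c+1}$. We conclude by
Lemma~\ref{lem:torsor}.

\emph{The case $m=0$.} Here $\cI\ne0$, because $E$ is locally free. We
work over $(\fS\times X^{(\ell)})_\eta$. The universal divisor is then
\[
D=(\fS\times X\times X^{(\ell-1)})_\eta ,
\]
and $G$ is a line bundle on $D$. We have $\Hom(G,\cI)=0$ and
$\Ext^1(G,\cI)=\Hom_D(G,\cI(D)|_D)$. Choose an irreducible quotient of
the bundle $\cI(D)|_D$ on the gerbe $D$. Its weight is a basic
character $\varepsilon_a$. So Proposition~\ref{prop:index} gives an
exact sequence
\[
0\lra R\lra\cI(D)|_D\lra W^a\otimes\OO_D\lra0 .
\]
For a general extension, the induced map $G\to W^a\otimes\OO_D$ is
injective. The stack of line subbundles $G\subset W^a\otimes\OO_D$ has
the same generic gerbe as the relative symmetric power
$\Sym^\ell(X\times\PP(W^a))$ over $\fS_\eta$. By
Proposition~\ref{prop:hecke}, applied to the block $\fN_a$, it has a
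compatible presentation of class $\lambda\sqcup\{(0,\ell)\}$. On this
stack $G$ has weight $\varepsilon_a$. The lifts of $G$ to $\cI(D)|_D$
form a torsor under $\Hom_D(G,R)$, whose weights have the form
$\varepsilon_b-\varepsilon_a$. Lemma~\ref{lem:torsor} applies again.
\end{proof}

\subsection{A stratification of the stack of chains}\label{sub:strata}

For a chain $C$ and $0\le p\le q\le n$, define
\[
M_{p,q}=\im\phi_{p,q}\cap\ker\phi_p,\qquad G_{p,q}=M_{p,q}/M_{p,q+1},
\]
where $\phi_0=0$ and $M_{p,n+1}=0$. We explain how $C$ is assembled
from the coherent sheaves $G_{p,q}$.

Order the pairs $(p,q)$ lexicographically. Say that a chain has
\emph{level} $(p,q)$ if $E_i=0$ for $i<p$ and $E_q\to E_p$ is
surjective. Every chain has level $(0,0)$. For a chain $C$ of level
$(p,q)$, put $G=\coker(E_{q+1}\to E_p)$, and define a subchain $C'$ by
\[
E'_i=\ker(E_i\to G)\quad\text{for }p\le i\le q,\qquad
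E'_i=E_i\quad\text{otherwise}.
\]
Then $E'_{q+1}\to E'_p$ is surjective. So $C'$ has the next level, or
is zero if $(p,q)=(n,n)$. The quotient $C''=C/C'$ has the sheaf $G$ in
the places $p,\dots,q$, with identity maps between them. Conversely,
take a chain $C'$ of the next level and an extension
\begin{equation}\label{eq:ext}
0\lra E'_q\lra E_q\lra G\lra0 .
\end{equation}
Define $E_i$, for $p\le i<q$, by pushing out along $E'_q\to E'_i$. If
$E_p,\dots,E_q$ are locally free, which is an open condition, we get a
chain of level $(p,q)$. The two constructions are inverse to each
other.

Now start with any chain and run through all the levels. At level
$(p,q)$ the terms with index $i\ge q$ have become
$\ker\phi_{p-1,i}\subset E_i$. So the cokernel removed at this level is
$G_{p,q}$, and the kernel of $E'_{q+1}\to E'_p$ is $\ker\phi_{p,q+1}$.
In particular, $E_i$ has a filtration whose quotients are the $G_{p,q}$
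with $p\le i\le q$.

In a family, if $G$ is flat over the base, then the $E'_i$ are vector
bundles whose formation commutes with base change. We require at each
level that the cokernel be flat, of a prescribed rank and degree. By
the flattening stratification, this defines a locally closed substack
of $\fC(t)$. The non-empty substacks obtained in this way are the
\emph{strata}. Each point of $\fC(t)$ lies in exactly one of them.

\begin{proposition}\label{prop:strata}
Let $\fS$ be a stratum, let $C\in\fS$, and let $\lambda$ be the list of
the ranks and degrees of the non-zero $G_{p,q}$.

{\rm i)} The stack $\fS$ is smooth and irreducible. It has a
presentation of class $\lambda$ for which the weights of all the $E_i$
are basic characters.

{\rm ii)} We have
\[
-\chi(C,C)-\dim\fS=\sum_{p\le q}\chi(\ker\phi_{p,q+1},G_{p,q}).
\]
\end{proposition}

\begin{proof}
Start from the zero chain and run through the levels backwards. Each
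step replaces the stack of the chains $C'$ by an open substack of the
stack of extensions \eqref{eq:ext}, in which $G$ varies. So i) follows
from \S\ref{sub:bundles} and Proposition~\ref{prop:extension}. Each
step adds $-\chi(G,G)-\chi(G,E'_q)$ to the dimension. On the other
hand, the definition of $F^\bullet$ gives
\begin{gather*}
\chi(C'',C'')=\chi(G,G),\qquad\chi(C'',C')=\chi(G,E'_q),\\
\chi(C',C'')=\chi(E'_p,G)-\chi(E'_{q+1},G)=-\chi(\ker\phi_{p,q+1},G).
\end{gather*}
Since $\chi$ is additive in both arguments, ii) follows.
\end{proof}

\subsection{The birational type}

We can now prove the first half of the classification.

\begin{theorem}\label{thm:main}
Let $t$ be any type, $\alpha\in\R^{n+1}$ any parameter, and $Z$ an
irreducible component of $\cM^s_\alpha(t)$. Consider the sheaves
$G_{p,q}$ of a general chain in $Z$, and let $h$ be the greatest common
divisor of their ranks and degrees. Let $\ue=(e_1,\dots,e_s)$ be the
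normalized sequence with
\begin{itemize}
\item one entry $g$ for each $G_{p,q}$ of positive rank, and
\item one entry $\min\{g,\ell/h\}$ for each $G_{p,q}$ which is a
torsion sheaf of length $\ell>0$.
\end{itemize}
Then $h$ divides $\gcd(t)$, and
\[
\fZ\sim\A^N\times\fN(h;\ue),\qquad N=\dim Z-1-h^2(e_1+\dots+e_s-1).
\]
In particular, $Z$ is birational to $\PP^N\times Y(h;\ue)/\PGL_h$.
\end{theorem}

\begin{proof}
Let $\fS$ be the stratum containing the generic point of $\fZ$. Its
$\alpha$-stable part is integral and locally closed, so it is a dense
open substack of $\fZ$. Thus $\fS_\eta=\fZ_\eta$, and the automorphism
group of this gerbe consists of the scalars. The presentation of
Proposition~\ref{prop:strata} therefore has $U=1$ and a single block,
so it is an isomorphism. It induces the identity on $\Gm$, because the
weight of the $E_i$ is the basic character. Hence
$\fZ\succeq\fB_h(\uell)$ for a block of class $\lambda$. By
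Proposition~\ref{prop:tyurin}, ii), we may replace each entry
$\ell_j\ge hg$ by $hg$. Part i) of that proposition then gives
$\fZ\succeq\fN(h;\ue)$.

The value of $N$ follows from $\dim Y(h;\ue)=h^2\sum e_j$. Finally, $h$
divides $r_i$ and $d_i$ because $E_i$ is filtered by some of the
$G_{p,q}$.
\end{proof}

We call $(N,h,\ue)$ the \emph{invariants} of $Z$.

\section{Uniqueness of the invariants}

The Albanese map of $Z$ detects only the numbers $\min\{g,he_j\}$. To
recover the $e_j$ themselves, we look at the rational points of a
suitable twisted form.

\begin{theorem}\label{thm:unique}
Let $Z$ and $Z'$ be irreducible components of moduli spaces of stable
chains on $X$, of any lengths, types and parameters. The stacks $\fZ$
and $\fZ'$ are birational if and only if $Z$ and $Z'$ have the same
invariants.
\end{theorem}

\begin{proof}
One direction is Theorem~\ref{thm:main}. For the other, suppose that
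$\A^N\times\fN(h;\ue)$ and $\A^{N'}\times\fN(h';\ue')$ are birational,
with $\ue$ and $\ue'$ normalized. The equivalence acts on $\Gm$ by the
identity or by inversion. By Proposition~\ref{prop:index}, $h$ is the
rank of the irreducible bundles of weight $\pm1$. So $h=h'$, and over
the common function field $\Psi'$ is isomorphic to $\Psi$ or to
$\Psi^{\rm op}$. It remains to prove $\ue=\ue'$, since then $N=N'$ by
dimension.

Put $Y=Y(h;\ue)$ and $Y'=Y(h;\ue')$. Projection to $X$ followed by $u$
defines a $\PGL_h$-invariant morphism $a\colon Y\to J^s$, which is
therefore also defined on every twist of $Y$. The variety $Y$ is
birational to the product of $\prod X^{(he_j)}$ and a projective space.
So $a$ is the Albanese map of $Y$, and it induces that of $Y/\PGL_h$.
Hence $s=s'$, and $a'=m\circ a$ on the common function field, where $m$
is a group automorphism $m_0$ of $J^s$ followed by a translation. Put
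\[
P=\prod_jX^{(e_j)},\qquad P'=\prod_jX^{(e'_j)},
\]
and write $u$ also for the Abel--Jacobi maps from $P$ and $P'$ to
$J^s$. We shall show that $P$ and $P'$ are birational.

\emph{Step 1.} Let $\sigma$ be the cyclic shift of $P^h$. Put
$\kappa'=\C(P^h)$ and $\kappa=(\kappa')^\sigma$, and let
$x_1,\dots,x_h\in P(\kappa')$ be the projections. Let
$k=\kappa((\tau))$ and $k'=\kappa'((\tau))$, and let $A$ be the cyclic
algebra $(k'/k,\sigma,\tau)$. Write $x_1=(D_1,\dots,D_s)$ and choose
$z\in\SB(A)(k')$. The cycles $\sum_{i=1}^h\sigma^i(D_j\times z)$ are
reduced and defined over $k$. They give a smooth point $y\in{}^AY(k)$
with
\[
a(y)=u(x_1)+\dots+u(x_h)\in J^s(\kappa).
\]
Let $A'$ be $A$ or $A^{\rm op}$, according to the action on $\Gm$. By
(T1) there is a rational map
$\A^N\times{}^AY\dashrightarrow{}^{A'}Y'$ over $k$ whose composite with
$a'$ is $m\circ a$. There is a valuation with residue field $k$ centred
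at the smooth point $(0,y)$. Its centre on the projective variety
${}^{A'}Y'$ is a $k$-point $y'$ with $a'(y')=m(a(y))$.

\emph{Step 2.} Take an effective zero-cycle on $X\times\SB(A')$,
project it to $X_k$, and specialize it to $X_\kappa$. We claim that the
result is the norm of an effective divisor on $X_{\kappa'}$. It
suffices to treat a closed point, with residue field $L$. Let
$\epsilon$ be the ramification index of $L/k$, and let $\bar L$ be the
residue field of the valuation of $L$. The specialization is $\epsilon$
times the direct image of an $\bar L$-point of $X_\kappa$. The residue
of $A'$ is a character $\theta$ which defines the extension
$\kappa'/\kappa$. As $L$ splits $A'$, we have
$\epsilon\,\theta|_{\bar L}=0$. So $f=[\bar L\kappa':\bar L]$ divides
$\epsilon$. The specialization is then the norm of $\epsilon/f$ times
the direct image of the induced $\bar L\kappa'$-point of $X_{\kappa'}$.

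\emph{Step 3.} Apply Step 2 to the $s$ cycles which make up $y'$. Their
degrees are $he'_j$, so we get a point $x'\in P'(\kappa')$ such that
the trace of $u(x')$ is $m(a(y))$. The point $u(x')$ is a rational map
from $P^h$ to $J^s$. It therefore extends to a morphism $\varphi$,
which has values in $u(P')$ and satisfies
\[
\sum_{i=1}^h\varphi\bigl(\sigma^i(x_1,\dots,x_h)\bigr)
=m\bigl(u(x_1)+\dots+u(x_h)\bigr)
\]
on all of $P^h$. On the diagonal this reads
$h\,\varphi(x,\dots,x)=h\,m_0(u(x))+m(0)$. So
$\varphi(x,\dots,x)-m_0(u(x))$ takes finitely many values, and hence is
constant. Thus a translate of $m_0(u(P))$ is contained in $u(P')$. By
symmetry $u(P)$ and $u(P')$ have the same dimension, so they are
isomorphic. Since $e_j,e'_j\le g$, the Abel--Jacobi maps are birational
onto their images. Hence $P$ and $P'$ are birational.

\emph{Step 4.} The algebra of holomorphic forms on $P$ is a birational
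invariant. By \cite{Ma}, it is the quotient of the exterior algebra on
$H^0(P,\Omega^1)=V_1\oplus\dots\oplus V_s$, where $V_j=H^0(X,\omega)$,
by the ideal generated by the spaces $\Lambda^{e_j+1}V_j$. For $e<g$,
the number of minimal generators of degree $e+1$ of this ideal is
$\binom{g}{e+1}\cdot\#\{j\mid e_j=e\}$. Together with
$s=h^0(P,\Omega^1)/g$, these numbers determine $\ue$.
\end{proof}

\section{Rank maximal chains and the region $R_{2g-2}$}

\subsection{The invariants of rank maximal chains}

Put $\rho_{p,q}=\min\{r_p,\dots,r_q\}$, with $r_{-1}=r_{n+1}=0$.
Extending the terminology of \cite[\S5.2]{AGS}, we call a chain
\emph{rank maximal} if each $\phi_{p,q}$ has generic rank $\rho_{p,q}$.
This is an open condition.

For $0\le i\le n$, let $i^+$ be the smallest $j>i$ with $r_j\le r_i$,
and let $i^-$ be the largest $j<i$ with $r_j<r_i$. Put
$I_i=[i^-+1,i^+-1]$. We say that $i$ is \emph{matched} if
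$r_{i^+}=r_i$, and then we put $\delta_i=d_i-d_{i^+}$. Let $\ue(t)$ be
the normalized sequence with
\begin{itemize}
\item one entry $g$ for each unmatched $i$, and
\item one entry $\min\{g,\delta_i/\gcd(t)\}$ for each matched $i$ with
$\delta_i>0$.
\end{itemize}

\begin{proposition}\label{prop:rankmax}
For any $\alpha$, at most one irreducible component $Z$ of
$\cM^s_\alpha(t)$ contains a rank maximal chain. If there is one, then
$\delta_i\ge0$ for all matched $i$, and $Z$ has the invariants
$h=\gcd(t)$ and $\ue=\ue(t)$. Its dimension is
\begin{equation}\label{eq:dim}
1+(g-1)\Bigl(\sum_{i=0}^nr_i^2-\sum_{i=1}^nr_ir_{i-1}\Bigr)
+\sum_{i=1}^n(r_id_{i-1}-r_{i-1}d_i).
\end{equation}
\end{proposition}

\begin{proof}
Let $C$ be a general chain in such a component. Then
$\rk M_{p,q}=\rho_{p,q}-\rho_{p-1,q}$. If $\ker\phi_{p,q+1}\ne0$, that
is, if $r_{q+1}>\rho_{p,q}$, then $M_{p,q}$ and $M_{p,q+1}$ have the
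same rank, and $G_{p,q}$ is torsion. The corresponding term in
Proposition~\ref{prop:strata}, ii), is the rank of the kernel times the
length of $G_{p,q}$. So all the terms are non-negative. But the stratum
of $C$ has dimension at least $-\chi(C,C)$. Hence all the terms vanish,
and $\dim Z=1-\chi(C,C)$, which is \eqref{eq:dim}.

It follows that $G_{p,q}\ne0$ implies $r_{q+1}\le\rho_{p,q}$. It also
implies $M_{p,q}\ne0$, that is, $r_{p-1}<\rho_{p,q}$. These two
inequalities say that $[p,q]=I_i$, where $i$ is the last index in
$[p,q]$ with $r_i=\rho_{p,q}$. Write $G_i$ for the sheaf belonging to
$I_i$. Then
\begin{equation}\label{eq:classes}
(r_j,d_j)=\sum_{i\,:\,j\in I_i}(\rk G_i,\deg G_i).
\end{equation}
Order the indices by increasing rank, and those of equal rank by
decreasing index. Then $i$ is the first element of $I_i$, so the system
\eqref{eq:classes} is unitriangular. Hence $t$ determines the ranks and
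degrees of the $G_i$, and their greatest common divisor is $\gcd(t)$.
In particular the stratum, and with it $Z$, is unique.

We have $\rk G_i=r_i-\max\{r_{i^-},r_{i^+}\}$, so $G_i$ is torsion
exactly when $i$ is matched. Let $i$ be matched. The ranks on $[i,i^+]$
attain their minimum precisely at the two ends. So every $I_l$
containing $i^+$ contains $i$, and $I_i$ is the only $I_l$ which
contains $i$ but not $i^+$. By \eqref{eq:classes}, the length of $G_i$
is $\delta_i$. Now apply Theorem~\ref{thm:main}.
\end{proof}

\subsection{The moduli spaces for parameters in $R_{2g-2}$}

The next lemma is known \cite[Proposition~3.5]{AGS}, \cite{GHS}. We
include the short proof.

\begin{lemma}\label{lem:vanishing}
Let $\alpha\in R_{2g-2}$, and let $C'$ and $C''$ be $\alpha$-stable
chains of type $t$. Then $\HH^2(F^\bullet(C'',C'))=0$.
\end{lemma}

\begin{proof}
By Serre duality, the dual space consists of the maps
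$\xi_i\colon E'_{i-1}\to E''_i\otimes\omega$ with
$\phi''_{i+1}\xi_{i+1}=\xi_i\phi'_i$ for $0\le i\le n$, where
$\xi_0=\xi_{n+1}=0$. Suppose $\xi\ne0$. The sheaves $\im\xi_{i+1}$,
placed at $i$, form a non-zero proper quotient chain of $C'$. Its slope
is greater than $\mu_\alpha(C')$. The sheaves
$\im\xi_{i+1}\otimes\omega^{-1}$, placed at $i+1$, form a subchain of
$C''$. Its slope is at least as large, because $\alpha\in R_{2g-2}$.
This contradicts the stability of $C''$.
\end{proof}

\begin{theorem}\label{thm:explicit}
Let $\alpha\in R_{2g-2}$, and suppose that $\cM^s_\alpha(t)$ is
non-empty. Then it is irreducible of dimension \eqref{eq:dim}, its
general point is rank maximal, and it has the invariants $h=\gcd(t)$
and $\ue=\ue(t)$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rankmax}, it suffices to show that a general
chain $C$ of any component is rank maximal. By
Lemma~\ref{lem:vanishing}, $\fC(t)$ is smooth at $C$, so near $C$ it
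coincides with a stratum. Let $V$ be the cokernel of the differential
$\partial$ of $F^\bullet(C,C)$, modulo torsion.

The map $\HH^1(F^\bullet(C,C))\to H^0(V)$ is surjective, since $X$ is a
curve. It sends a first order deformation of $C$ to the class of its
restriction to the generic point of $X$. The deformation lies in the
stratum, so this restriction is built by the extensions \eqref{eq:ext}
from free modules over the dual numbers of $\C(X)$. All these
extensions split, and the restriction is a trivial deformation. Hence
$H^0(V)=0$.

For $L\in J$ we have $F^\bullet(C,C\otimes L)=F^\bullet(C,C)\otimes L$.
So Lemma~\ref{lem:vanishing} gives $H^1(V\otimes L)=0$. Therefore
$\chi(V)=0$, and $V\otimes L$ has no cohomology for any $L\in J$. This
means that the Fourier--Mukai transform of $V$, viewed as a sheaf on
$J$, is zero. By \cite{Mu}, $V=0$.

Thus $\partial$ is surjective at a general point $x\in X$. The linear
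chain $C_x$ then has an open orbit under $\prod\GL_{r_i}$, and so all
its composites have maximal rank.
\end{proof}

\begin{example}\label{ex:all}
Every $h$ and every normalized $\ue$ occur. Take $n=s-1$, all $r_i=h$,
$d_n=0$ and $d_{i-1}-d_i=he_{i+1}$. The stack of chains with injective
maps is irreducible and dominates each $\Bun_{h,d_i}$. So it contains a
chain $C$ of stable bundles. No proper subchain of constant rank
destabilizes $C$. The other subchains have non-increasing, non-constant
ranks, and their degrees are bounded above. So $C$ is $\alpha$-stable
when all the differences $\alpha_i-\alpha_{i-1}$ are large. Here
$\gcd(t)=h$ and $\ue(t)=\ue$.
\end{example}

\subsection{Coprime types}

\begin{corollary}\label{cor:coprime}
Suppose that $\gcd(t)=1$.

{\rm i)} For every $\alpha$, each irreducible component of
$\cM^s_\alpha(t)$ is birational to $\PP^N\times\prod_jX^{(e_j)}$, for a
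unique $N$ and a unique normalized $\ue$.

{\rm ii)} Let $\alpha\in R_{2g-2}$, and let $k$ be the number of
unmatched indices. If $\cM^s_\alpha(t)$ is non-empty, then for some
$N'$ it is birational to
\[
\PP^{N'}\times J^k\times\prod_{i\ \mathrm{matched}}X^{(\delta_i)}.
\]

{\rm iii)} In the situation of {\rm ii)}, the fibre of
$\det\colon\cM^s_\alpha(t)\to\prod_i\Pic^{d_i}(X)$ over a general point
of its image is irreducible and rational.
\end{corollary}

\begin{proof}
Part i) is Theorem~\ref{thm:main} with $h=1$, together with Step~4 in
the proof of Theorem~\ref{thm:unique}. Part ii) follows from
Theorem~\ref{thm:explicit}, because $X^{(\ell)}$ is birational to
$\PP^{\ell-g}\times J$ for $\ell\ge g$.

By i), the general fibre of the Albanese map is rational. Since
\eqref{eq:classes} is unitriangular, the line bundles $\det E_i$ and
$\det G_i$ determine each other on the open stratum. That stratum is
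open in a tower of vector bundle stacks over the product of the stacks
of the $G_i$. Linear systems and moduli spaces of bundles with fixed
determinant are irreducible and unirational. Hence so is the general
fibre of $\det$. Both $\det$ and the Albanese map are constant on
unirational subvarieties. So they have the same general fibres, which
proves iii).
\end{proof}

\begin{example}
Let $\gcd(t)=1$, $\alpha\in R_{2g-2}$ and $m,m'>1$. Up to a projective
space, a non-empty moduli space has the following birational model.
\[
\begin{array}{l|l}
\text{ranks}&\text{model}\\ \hline
(r_0,r_1),\ r_0\ne r_1&J^2\\
(r,r)&J\times X^{(d_0-d_1)}\\
(m,1,1)&J^2\times X^{(d_1-d_2)}\\
(1,m,1)&J^2\times X^{(d_0-d_2)}\\
(m,1,m')&J^3
\end{array}
\]
The last three rows are the ranks studied in \cite[\S6]{AGS}. In the
last row stability forces $\mu(\ker\phi_2)<\mu(E_2)$, and hence
$m'd_1>d_2$. For this reason the Brill--Noether condition discussed
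there holds automatically.
\end{example}

\begin{corollary}
Let $r$ and $d$ be coprime, and consider the moduli space of stable
Higgs bundles of rank $r$ and degree $d$ on $X$. Every component of its
$\C^*$-fixed locus, and every reduced irreducible component of its
nilpotent cone, is birational to a product as in
Corollary~{\rm\ref{cor:coprime}, ii)}.
\end{corollary}

\begin{proof}
The fixed components are spaces $\cM^s_\alpha(t)$ with
$\alpha_i=i(2g-2)$, $r=\sum r_i$ and $d=\sum(d_i+\alpha_ir_i)$. So
$\gcd(t)=1$. The components of the nilpotent cone are the closures of
Bia{\l}ynicki-Birula cells \cite[\S6]{BGGH}. These cells are Zariski
locally trivial bundles of affine spaces over the fixed components.
\end{proof}

\section{Non-coprime types}\label{sec:noncoprime}

We now show that the quotient in \eqref{eq:model} cannot in general be
replaced by a product.

\begin{theorem}\label{thm:noproduct}
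Let $Z$ have the invariants $(N,h,\ue)$. Put
$\Sigma=\{j\mid he_j\le g\}$ and $\ell=\sum_{j\in\Sigma}he_j$. Suppose
that $\ell\ge p(p+1)$ for some prime $p$ dividing $h$. Then $Z$ is not
stably birational to any finite product of moduli spaces $\cU(r,d)$ and
symmetric powers of $X$.
\end{theorem}

\begin{proof}
For a variety $V$, let $k_V\subset\C(V)$ be the function field of the
image of the Albanese map. For the varieties considered here, $\C(V)$
lies in a purely transcendental extension of $k_V$. So
$k(V)=k\otimes_{k_V}\C(V)$ is a field for every algebraic extension
$k/k_V$. The following property is a stable birational invariant.
\begin{enumerate}
\item[(P)] For every finite extension $k/k_V$, each class in
$\Br(k(V))$ which is unramified over $k$ and vanishes in
$\Br(\bar k(V))$ comes from $\Br(k)$.
\end{enumerate}

\emph{Products satisfy} (P). By Theorem~\ref{thm:KS} and
Proposition~\ref{prop:tyurin}, we may take
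$V=\prod_jX^{(\ell_j)}\times\prod_iY_i/\PGL_{h_i}$, where $\ell_j\le g$
and $Y_i=Y(h_i;g)$. The variety $\prod_jX^{(\ell_j)}\times\prod_iY_i$
is rational over $k_V$, so an unramified class becomes constant on it.
It is generically a torsor under $\prod\PGL_{h_i}$ over $V$. By
Amitsur's theorem \cite[\S5.4]{GS}, our class is therefore a constant
plus $\sum n_i[\Psi_i]$, where $\Psi_i=\End(W_{h_i})$.

Suppose that it vanishes over $\bar k$. Let $L_i\in J(\bar k)$ be the
generic point of the Jacobian belonging to $Y_i$. We can write
$L_i=h_iu(D_i)$, with $D_i$ a generic, hence reduced, divisor of degree
$g$. Adjoin independent variables $y_i,z_i$ to $\bar k$, and put
$A_i=(y_i,z_i)_{h_i}$. The point of ${}^{A_i}Y_i$ built from $D_i$ as
in (T2) lies over $L_i$. By generic smoothness it is a smooth point of
that fibre. Applying (T1) and (T3) to the product of these fibres, we
find $\sum n_i[A_i]=0$. So $h_i$ divides $n_i$ for all $i$, and our
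class is constant.

\emph{The variety $Z$ does not satisfy} (P). We may take $Z=Y/\PGL_h$
with $Y=Y(h;\ue)$. Then $k_Z$ is the function field of
$B\times J^{s-\#\Sigma}$, where $B=\prod_{j\in\Sigma}X^{(he_j)}$.
Divide the coordinates of each factor of
$X^\ell=\prod_{j\in\Sigma}X^{he_j}$ into sets of $p$. Let
$\Gamma=(\Z/p)^2$ act transitively on each set, in such a way that all
$p+1$ subgroups of order $p$ occur as stabilizers. Put
$\kappa=\C(X^\ell)^\Gamma$ and $k=\kappa\,k_Z$. Over $\kappa$, the
universal divisors $D_j$, $j\in\Sigma$, split into closed points. Their
residue fields are the fixed fields $\kappa_0,\dots,\kappa_p$ of the
subgroups of order $p$, and each of these fields occurs.

Over $k(Z)$ the divisors $D_j$ lift to $X\times\SB(\Psi)$. So $\Psi$ is
split by every $\kappa_i\,k(Z)$, and in particular by $\bar k(Z)$. Take
a discrete valuation of $k(Z)$ which is trivial on $k$. The absolute
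Galois group of its residue field maps to $\Gamma$. The residue of
$\Psi$ is a character of this group, and it vanishes on the preimage of
every subgroup of order $p$. These subgroups cover $\Gamma$, so the
residue is zero. Thus $[\Psi]$ is unramified over $k$.

The class $[\Psi]$ vanishes over $k(Y)$, which is purely transcendental
over $k$. If it were constant, it would therefore be zero. To exclude
this, write $\C(X^\ell)=\kappa(y^{1/p},z^{1/p})$. The symbol $(y,z)_p$
is split by every $\kappa_i$, since these fields are generated by
$p$-th roots of $y$ and of the $y^iz$.

The symbol is also non-zero. Indeed, at a point of the small diagonal
of $X^\ell$, choose local coordinates which are eigenvectors for
$\Gamma$, and let $v$ be the associated lexicographic valuation. The
character of an eigenfunction is that of its leading monomial. Hence
$\Z^\ell/v(\kappa^*)$ is the character group of $\Gamma$, and it is
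generated by the values of $y^{1/p}$ and $z^{1/p}$. So $v(y)$ and
$v(z)$ are independent in $v(\kappa^*)/pv(\kappa^*)$, and $(y,z)_p$ is
a division algebra.

Let $A$ be the $\kappa$-algebra of degree $h$ in its class. The $D_j$
lift to $X\times\SB(A)$ over $\kappa$. Using (T2) for $j\notin\Sigma$,
we get a smooth $\kappa$-point of the fibre of ${}^AY\to B_\kappa$ over
the tautological $\kappa$-point of $B$. The function field of this
fibre contains $k(Z)$, and over it $\Psi\cong A$. By (T3), $[\Psi]$ is
non-zero in $\Br(k(Z))$.
\end{proof}

\begin{example}
Take the ranks $(2,2,2,2)$ and the degrees $(6,4,2,0)$, with $\alpha$
as in Example~\ref{ex:all}. Then $h=2$, $\ue=(g,1,1,1)$ and $\ell=6$.
So Theorem~\ref{thm:noproduct} applies on every curve of genus
$g\ge2$. In particular, the hypothesis of Corollary~\ref{cor:coprime}
cannot be dropped.
\end{example}

\section{Concluding remarks}

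\subsection{Other quivers}

For a quiver $Q$, a $Q$-bundle consists of a vector bundle $E_i$ for
each vertex and a homomorphism for each arrow. Moduli spaces of stable
$Q$-bundles are constructed in \cite{Sch}.

\begin{theorem}
Let $Q$ be a Dynkin quiver, with any orientation. Let $Z$ be an
irreducible component of a moduli space of stable $Q$-bundles on $X$,
for any stability parameter. Then $\fZ\sim\A^N\times\fN(h;\ue)$ for
unique $N$, $h$ and normalized $\ue$, and $h$ divides all the ranks and
degrees.
\end{theorem}

\begin{proof}
Only the stratification has to be changed. Let $i$ be a sink. Let
$E'_i$ and $G$ be the kernel and the cokernel of
$\bigoplus_{j\to i}E_j\to E_i$. Replacing $E_i$ by $E'_i$ gives a
bundle $E'$ for the quiver with the arrows at $i$ reversed. We recover
$E$ from $E'$ and an extension
\[
0\lra\Bigl(\bigoplus_{j\to i}E_j\Bigr)\Big/E'_i\lra E_i\lra G\lra0 .
\]
The only constraints are that $E'_i\to\bigoplus E_j$ be the inclusion
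of a subbundle and that $E_i$ be locally free. Both are open
conditions.

Over the generic point of $X$, the passage from $E$ to $E'$ is the
reflection functor of \cite{BGP}. Since $Q$ is Dynkin, a fixed finite
sequence of reflections at sinks annihilates every representation, and
hence every $Q$-bundle. Define strata by requiring the successive
cokernels to be flat, of prescribed ranks and degrees. By
Proposition~\ref{prop:extension} they satisfy
Proposition~\ref{prop:strata}, i). The rank and degree of each $E_i$
are integral combinations of those of the cokernels. The proofs of
Theorems~\ref{thm:main} and~\ref{thm:unique} now apply unchanged.
\end{proof}

Some hypothesis on $Q$ is needed. Let $X$ be a general curve of genus
$5$, and consider pairs of linearly independent maps $E_1\to E_0$
between line bundles whose degrees differ by $4$. For a large parameter
they form an open subset of a moduli space for the Kronecker quiver. It
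is birational to $J\times W^1_4\times\PP^3$, where $W^1_4$ is a curve
of genus $11$. Its irregularity is $16$, whereas that of
\eqref{eq:model} is a multiple of $g$.

\subsection{Stacks and coarse spaces}

Theorem~\ref{thm:unique} classifies the moduli stacks. Equivalently, it
classifies the moduli spaces together with their Brauer classes, taken
up to sign. For $h=1$ this is the birational classification of the
moduli spaces themselves. For $h>1$, two models with different
invariants may become birational once the Brauer class is forgotten.
For instance, in genus two $\cU(2,0)$ is birational to $J\times\PP^3$.
We do not determine all such coincidences. Already for $n=0$ this is
tied to the rationality problem for moduli spaces of bundles of
non-coprime rank and degree.

\end{document}
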